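\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\B{\mathbf{B}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\KK{\mathbb{K}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\Aff{\mathbb{A}}
\def\vol{\operatorname{vol}}
\def\Nm{\operatorname{Nm}}
\def\Sing{\operatorname{Sing}}
\def\Spec{\operatorname{Spec}}
\def\hgt{\|\cdot\|}

\begin{document}

\title{Continuity of restricted volumes inside the singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa proved that, on a smooth complex projective variety, restricted volumes tend to zero along the components of the augmented base locus. We prove this on normal varieties over any algebraically closed field in two situations. In the first, the component has codimension at most one in the singular locus, and the singularities are of arbitrary type. In the second, the variety is locally a cone along the component, and the singular locus has arbitrary dimension. In particular, the theorem holds for all normal projective varieties of dimension at most five.
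\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety over an algebraically closed field $k$. All $\QQ$-divisors and $\RR$-divisors are understood to be $\QQ$-Cartier and $\RR$-Cartier. The \emph{augmented base locus} of an $\RR$-divisor $D$ is the intersection
$$
\B_+(D)=\bigcap_{D-L\text{ ample}}\B(L)
$$
of stable base loci of $\QQ$-divisors $L$. It equals $\B(L)$ as soon as such an $L$ is close enough to $D$ \cite[Prop.~1.5]{elmnp1}. Given a subvariety $Z$ of dimension $d$, write $H^0(X|Z,mL)$ for the image of $H^0(X,mL)$ in $H^0(Z,mL|_Z)$. The \emph{restricted volume} and its augmented version (cf.\ \cite{chpw}) are
$$
\vol_{X|Z}(L)=\limsup_{m}\frac{d!}{m^d}\dim H^0(X|Z,mL),\qquad
\vol^+_{X|Z}(D)=\inf_{L-D\text{ ample}}\vol_{X|Z}(L).
$$
The latter is positive if $Z\not\subseteq\B_+(D)$. The main result of \cite{elmnp2} is a converse: if $X$ is smooth, $k=\mathbb C$ and $Z$ is an irreducible component of $\B_+(D)$, then
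\begin{equation}\label{main}
\vol^+_{X|Z}(D)=0.
\end{equation}
Equivalently, $\vol_{X|Z}(L)\to0$ whenever the class of $L$ tends to that of $D$.

For nef $D$ this is Nakamaye's theorem \cite{n1}, which is now known on all projective schemes over a field \cite{cmm,bir}. Without nefness, Boucksom, Cacciola and Lopez \cite{bcl} proved that $\vol_{X|Z}(D)=0$ for line bundles on normal varieties, and Lopez \cite{lop} gave a version for $\RR$-divisors. As is stressed in \cite{bcl}, this is much weaker than (\ref{main}), which does not follow from their method. See also \cite[Rem.~3.10]{ps}, where (\ref{main}) is asked for in positive characteristic.

The proof in \cite{elmnp2} differentiates sections in order to lower their multiplicity along $Z$. If $Z$ lies in the singular locus, there may be no differential operator that does so. If $Z$ is \emph{properly} contained in a component of the singular locus, there is a further problem: clearing the poles of a derivative creates base points along the whole of that component. Our first result overcomes this in codimension one.

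\begin{thmA}
Let $D$ be an $\RR$-divisor on a normal projective variety $X$, and let $Z$ be an irreducible component of $\B_+(D)$. Assume that $Z$ is a curve, or that every irreducible component of $\Sing X$ containing $Z$ has dimension at most $\dim Z+1$. Then $\vol^+_{X|Z}(D)=0$.

In particular, if $\dim\Sing X\le3$, for instance if $\dim X\le5$, then
$$
\B_+(D)=\bigcup_{\vol^+_{X|Z}(D)=0}Z.
$$
\end{thmA}

Thus (\ref{main}) also holds for every component of codimension at most three of a normal variety.

The second result puts no bound on the singular locus. We say that $X$ is \emph{conical along $Z$} if there are a finitely generated graded domain $R=\bigoplus_{j\ge0}R_j$ over $k$ with $\dim R_0\le\dim Z+1$, \'etale morphisms
$$
X\longleftarrow X^\circ\longrightarrow\Spec R,
$$
and a point of $X^\circ$ that lies over both the generic point of $Z$ and the vertex locus $V(R_+)$. For example, $X$ may be given locally by any equations in variables $(w,z)$ that are weighted homogeneous in $z$, with $Z=\{z=0\}$. The resulting cones need not be log canonical, they may have non-isolated singularities, and their moduli may vary with $w$.

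\begin{thmB}
Let $D$ be an $\RR$-divisor on a normal projective variety $X$, and let $Z$ be an irreducible component of $\B_+(D)$ along which $X$ is conical. Then $\vol^+_{X|Z}(D)=0$.
\end{thmB}

We use one recent result, the envelope property of non-Archimedean pluripotential theory. It was conjectured by Boucksom and Jonsson \cite{bj} and proved for normal varieties by Wu \cite{wu} in characteristic zero and by Fang, Han and Xia \cite{fhx} in general. It lets us dominate all sections of all divisors near $D$ by a single linear system $M$. If (\ref{main}) fails, a computation over a discrete valuation ring shows that these sections are almost as large as $M$ on any subvariety in which $Z$ is a divisor. Differentiation carries this estimate to the boundary of a thin tube around that subvariety. A theorem of Zariski then fills in the tube, and $Z$ leaves the base locus.

Several of these ideas have precedents. Gluing along a pinched tube comes from Collins and Tosatti \cite{ct}. Our use of derivatives descends from \cite{n2} and from Demailly's attenuation of singularities \cite{dem}. Proposition \ref{prop:compare} is a relative of the Diskant inequality of \cite{bfj}.

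We do not prove (\ref{main}) for all normal varieties. The first case left open is that of a surface inside a four-dimensional singular locus of a sixfold.

\section{Three tools for linear systems}\label{tools}

In this section $Z\subsetneq X$ is a subvariety, and $H$ is an effective very ample divisor not containing $Z$. Set $U=X\setminus H$ and $K=k(X)$, and view sections of divisors as elements of $K$. Let $1,\xi_1,\xi_2,\dots$ be a basis of $H^0(X,H)$.

A \emph{valued point} is a point $x\in U(\KK)$, where $\KK\supseteq k$ is any algebraically closed field that is complete for a non-Archimedean absolute value trivial on $k$. Every divisorial valuation of $K$ gives such a point. We set
$$
\|x\|=\max\{1,|\xi_j(x)|\},\qquad |x-x'|=\max_j|\xi_j(x)-\xi_j(x')|.
$$
Note that $|f|\le\hgt^a$ for $f\in H^0(X,aH)$. We use three kinds of functions of valued points.

\emph{Systems.} Let $L$ be a $\QQ$-divisor supported on $H$. A \emph{system of $L$} of level $m$ is a non-zero subspace $V\subseteq H^0(X,mL)$. We put
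$$
|V|(x)=\max_{f\in V}|f(x)|^{1/m},\qquad \Phi_L=\sup_V|V|.
$$
Replacing $V$ by a power does not change $|V|$, so levels can be taken as divisible as we like. The functions $|V|$ attached to $L$ are stable under maxima. If $V,V'$ are systems of $L,L'$ and $a,b\in\QQ_{\ge0}$, then $|V|^a|V'|^b$ comes from a system of $aL+bL'$. The function $\hgt$ comes from a system of $H$.

\emph{Gauges.} A \emph{gauge} of degree $a/m$ is a function
$$
\gamma=\left(|g|\,\hgt^{-a}\right)^{1/m},\qquad g\in H^0(X,aH),\quad g|_Z\ne0.
$$
Gauges are at most $1$. They are stable under products and positive rational powers, and degrees add under products. If a system $V$ does not vanish on $Z$, the ultrametric inequality gives a gauge $\gamma$ such that
\begin{equation}\label{const}
|x'-x|<\gamma(x)\ \Longrightarrow\ \|x'\|=\|x\|\ \text{ and }\ |V|(x')=|V|(x).
\end{equation}

\emph{Distances.} For $Y\subseteq X$ closed and $e$ such that $\I_Y(eH)$ is globally generated, set
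$$
\delta_Y=\max\{|u|:u\in H^0(X,\I_Y(eH))\}\,\hgt^{-e}.
$$
This does not depend on $e$, and $\delta_{Y'}\le\delta_Y$ if $Y\subseteq Y'$.

\subsection{Uniform approximation}
Let $X^{\rm an}$ be the Berkovich space of $X$ over the trivially valued field $k$. It is compact. For an ample $\QQ$-divisor $A$, a \emph{Fubini--Study function} has the form $\max_j(m^{-1}\log|s_j|-t_j)$, where $t_j\in\QQ$ and the finitely many $s_j\in H^0(X,mA)$ have no common zero. The $A$-psh functions are the limits, other than $-\infty$, of decreasing nets of Fubini--Study functions \cite[\S4]{bj}. We need the following case of the envelope property.

\begin{thm}[\cite{fhx}; {\cite[Thm 7.1]{wu}} in characteristic zero]\label{thm:env}
Let $A$ be an ample $\QQ$-divisor on a normal projective variety over $k$. If a non-empty family of $A$-psh functions is uniformly bounded above, the upper semicontinuous regularization of its supremum is $A$-psh.
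\end{thm}

\begin{lemma}\label{lem:approx}
Let $L$ be a big $\QQ$-divisor supported on $H$, and let $\varepsilon\in\QQ_{>0}$. There is a system $M$ of $L+\varepsilon H$ with $\Phi_L\le|M|$.
\end{lemma}

\begin{proof}
Choose $a\in\mathbb N$ with $A=L+aH$ ample. Let $h$ be the equation of $H$, and set $\varphi=a\max(\log|h|,-1)$, a continuous function on $X^{\rm an}$. By Theorem \ref{thm:env}, the regularized supremum $u$ of the Fubini--Study functions below $\varphi$ is $A$-psh, and $u\le\varphi$.

Let $\beta\in(0,1)$ be rational. By compactness, some member of a net decreasing to $u$ is at most $\varphi+\beta^2$. Hence there is a Fubini--Study function with
$$
u-\beta^2\le\max_j(m^{-1}\log|s_j|-t_j)\le\varphi .
$$
Evaluating at the trivial valuation gives $t_j\ge0$. Let $f_j\in K$ be the function corresponding to $s_j$. Evaluating at the orders of vanishing $v$ along the components of $H$, normalized by $v(h)=1$, gives $\operatorname{div}f_j+m(L+t_jH)\ge0$.

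Let $f\in H^0(X,lL)$, viewed as a section $s$ of $lA$. Then $\max(l^{-1}\log|s|,-a)$ is a Fubini--Study function below $\varphi$, so $l^{-1}\log|s|\le u$. At a valued point where $f\neq0$, put $b=-l^{-1}\log|s|$ and $b_j=-m^{-1}\log|s_j|$. These are non-negative. Raising the absolute value to a power $\tau$, we obtain
$$
\min_j(\tau b_j+t_j)\le\tau b+\beta^2\qquad\text{for all }\tau>0.
$$
Take $\tau=\beta/b$, or let $\tau\to\infty$ if $b=0$. We find $j$ with $t_j\le2\beta$ and $b_j\le(1+\beta)b$. Since $|s|=|f|\Phi_A^{-l}$ and $|s_j|=|f_j|\Phi_A^{-m}$, this gives
$$
|f|^{1/l}\le\Big(\max_{t_j\le2\beta}|f_j|^{1/m}\Big)^{\frac1{1+\beta}}\Phi_A^{\frac\beta{1+\beta}}.
$$
The function $\Phi_A$ comes from any base point free system of $A$. So the right-hand side comes from a system of $L+(2+a)\beta H$, which is independent of $f$.
\end{proof}

\subsection{Taylor expansions}
Suppose that $U_c=\{c\ne0\}\subseteq U$ is \'etale over an affine variety $\Spec R$. Let $\tau:R\to R[T_1,\dots,T_r]$ be a $k$-algebra map which is the identity modulo $(T)$. By \'etaleness, $\tau$ extends uniquely to a map
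$$
\tau:K\to K[[T]],\qquad \tau(f)=\sum_\alpha(\partial^\alpha f)T^\alpha,\qquad\partial^0f=f,
$$
and each $\partial^\alpha$ preserves $\O(U_c)$.

\begin{lemma}\label{lem:taylor}
For each divisorial valuation $v$ of $K$ there is $C$ such that $v(\partial^\alpha f)\ge v(f)-C|\alpha|$ for all $f$ and $\alpha$. Consequently there are integers $C,C'$ such that, for every $L$ supported on $H$,
$$
f\in H^0(X,mL)\ \Longrightarrow\ c^{C|\alpha|}\partial^\alpha f\in H^0(X,mL+C'|\alpha|H).
$$
\end{lemma}

\begin{proof}
The image of $\tau$ lies in the henselization of $K[T]_{(T)}$, so it consists of $v$-adically convergent series. Let $\varpi$ be a uniformizer of $\O_v$. The elements $f\in K^*$ with $\tau(f)/f\in\O_v[[T/\varpi^C]]$ form a group $G_C$, and by convergence $K^*=\bigcup_C G_C$.

Write $\O_v$ as a localization of a finitely generated $k$-algebra $A$. For large $C$ we have $\tau(A)\subseteq\O_v[[T/\varpi^C]]$ and $\varpi\in G_C$. Then $G_C$ contains $\varpi$ and the elements of $A$ of value $0$, so $G_C=K^*$. For the second assertion, apply the first to the prime divisors in $X\setminus U_c$ and use normality.
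\end{proof}

Let $x$ be a valued point of $U_c$. On any polydisc where the series $\sum\partial^\alpha\xi_j(x)T^\alpha$ converge, they define valued points $x(T)$, and $f(x(T))=\sum\partial^\alpha f(x)T^\alpha$ for all $f\in\O(U)$. Recall that the supremum of a convergent series $F=\sum F_\alpha T^\alpha$ on the polydisc of radius $r\in|\KK^*|$ is $\|F\|_r=\max|F_\alpha|r^{|\alpha|}$.

\subsection{Filling in a tube}
The Zariski--Fujita theorem \cite{z}, \cite[Thm 1.10]{f} says that a line bundle on a projective variety is semiample if its restriction to its base locus is ample. The next lemma uses the case of a finite base locus, in the manner of \cite[Prop.~1.1]{elmnp2}.

\begin{lemma}\label{lem:fill}
Let $Y\subsetneq X$ be a non-empty closed set all of whose components contain $Z$. Let $V$ be a system of $L$, of level $m$, that vanishes on $Z$ but on no divisorial component of $Y$. Let $\rho$ be a gauge and $\sigma$ a unit of $\O_{X,Z}$. Suppose that
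$$
|\sigma|^{1/m}\le|V|\quad\text{at every divisorial valuation where }\delta_Y=\rho.
$$
Then $Z\not\subseteq\B(L)$.
\end{lemma}

\begin{proof}
A power of $\delta_Y/\rho$ has the form $\max|a_i|/\max|b_j|$ for finitely many $a_i,b_j\in K$. Choose a normal projective birational model $X'$ on which both $(a_i:b_j)$ and the space $V+k\sigma$ define morphisms. The first morphism gives disjoint closed sets $E_+,E_-\subseteq X'$ such that a valuation is centered in $E_+$ iff $\delta_Y<\rho$, and in $E_-$ iff $\delta_Y>\rho$.

Let $\phi:X'\to W$ be the Stein factorization of the second morphism. As a space of sections of $\O_W(1)$, $V$ has a finite base locus $F$. A valuation is centered in $\phi^{-1}(F)$ iff $|V|<|\sigma|^{1/m}$. The hypothesis therefore gives $\phi^{-1}(F)\subseteq E_+\cup E_-$. Since $\phi$ has connected fibers, $F=F_+\sqcup F_-$ with $\phi^{-1}(F_\pm)\subseteq E_\pm$.

Blow up the part of the base ideal of $V$ supported on $F_-$, and subtract the exceptional divisor from $\O_W(1)$. The resulting line bundle is generated by $V$ away from $F_+$, and by $\sigma$ at $F_+$. It is thus semiample. A section of its $j$-th power that vanishes at no point of $F_+$ is a function $f\in K$ with $|f|=|\sigma|^j$ at valuations centered over $F_+$, and $|f|\le|V|^{jm}$ at all others.

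No prime divisor of $X$ is centered over $F_+$. Indeed it would be a component of $Y$, and there $|V|=|\sigma|=1$. Hence $f\in H^0(X,jmL)$. On the other hand, a valuation with center $Z$ has $\delta_Y<1=\rho$ and $|V|<1=|\sigma|$. It is therefore centered over $F_+$, and $f$ does not vanish on $Z$.
\end{proof}

\section{Two estimates in codimension one}\label{estimates}

Let $Z$ be a component of $\B_+(D)$, of dimension $d$ with $1\le d<n=\dim X$. In this section we assume that
$$
c_0:=\vol^+_{X|Z}(D)>0.
$$
Fix a reduced closed set $S$ of pure dimension $d+1$, all of whose components contain $Z$.

Choose $H$ as in Section \ref{tools} so that it contains the other components of $\B_+(D)$, as well as the supports of finitely many Cartier divisors whose classes span $N^1(X)_\RR$. We may also require $H$ to contain any given closed set that does not contain $Z$. Up to numerical equivalence, $D$ is a real combination of these divisors.

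Take rational approximations of $D+2^{-i}H$ for $i\geq1$, and of $D-2\varepsilon_0H$ for a small $\varepsilon_0\in\QQ_{>0}$. We get $\QQ$-divisors $L_i\to D$ and $N$, supported on $H$, such that:
\begin{itemize}
\item $L_i-D$ is ample and effective, and $L_i\ge L_{i+1}+\varepsilon_iH$ for some $\varepsilon_i>0$;
\item $D-N$ is ample, $N+\varepsilon_0H\le D$ and $\B(N)=\B_+(D)$.
\end{itemize}
Fix a system $V_N$ of $N$ whose zero locus in $U$ is $Z\cap U$. By Lemma \ref{lem:approx} there are systems $M_i$ of $L_i$ with $\Phi_{L_{i+1}}\le|M_i|$. They do not vanish on $Z$, and the functions $|M_i|$ decrease with $i$. We have
\begin{equation}\label{basic}
(\delta_Z/\hgt)^C\le|V_N|,\qquad |V_N|\,\hgt^{\varepsilon_0}\le|M_i|\le\hgt^C,
\end{equation}
the first inequality being the Nullstellensatz.

Here and below $C,C_0,C_1,\dots$ are positive integers that depend only on the data fixed at the outset, including the projections introduced below. \emph{They never depend on $i$, on $M_i$, or on the parameters $\eta$ and $\theta$.} The value of $C$ may change from line to line.

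\begin{prop}\label{prop:margin}
There is $t\in\QQ_{>0}$ with the following property. For every $i$ there are a unit $\sigma$ of $\O_{X,Z}$, an integer $j>0$ and a gauge $\gamma$ such that
$$
|\sigma|^{1/j}\,\hgt^t\le|M_i|\quad\text{at every divisorial valuation where }\delta_S\le\gamma.
$$
\end{prop}

\begin{proof}
Let $m$ be the level of $M_i$, and pick $s\in M_i$ not vanishing on $Z$. Let $X_1$ be the normalized blow-up of the base ideal of $M_i$. It is isomorphic to $X$ over $U_s$, and it carries a $\QQ$-divisor $P$ such that $M_i$ generates $\O(mP)$. Let $Z_1\subset S_1$ be the reduced strict transforms of $Z$ and $S$. Let $G\subset S_1$ be the pull-back of a fixed member of some $|eH|$ that contains $Z$ but no component of $S$.

For a line bundle $F$ on $S_1$, let $r(F)$ and $r_Z(F)$ be the ranks of the restriction of $H^0(S_1,F)$ to $G$ and to $Z_1$. Thus $r(F)=h^0(F)-h^0(F-G)$. These ranks have two monotonicity properties.
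\begin{enumerate}
\item[(a)] If $E$ has a section vanishing on no component of $S_1$, then $r(F)\le r(F+E)$. Indeed, $r$ can be computed with a general member of $|eH|$, and on it that section is not a zero divisor.
\item[(b)] If $E$ is globally generated, then $r(F)-r_Z(F)\le r(F+E)-r_Z(F+E)$. To see this, multiply by a section of $E$ that vanishes at no associated point of $G$.
\end{enumerate}
Let $\lambda\in(0,1)$ be rational, and set $t=\lambda\varepsilon_0$. By (\ref{basic}), the system $V_N$ gives sections of multiples of $P-\varepsilon_0H$ that vanish on no component of $S_1$. Applying (b) and then (a), we get for divisible $j$
$$
r_Z(j(P-tH))\ \ge\ r_Z(jP)-r(jP)+r(j(1-\lambda)P).
$$
As $P$ is semiample, $r(jP)$ is a polynomial for large divisible $j$. It is bounded by $h^0(G,jP)$, so it equals $\alpha j^d/d!+O(j^{d-1})$ with $\alpha\le(P^d\cdot G)$. Moreover $(P^d\cdot G)\le C$, because $P$ is nef and $CH-P$ is effective and supported outside $U_s$.

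Finally, sections of $jL_{i+1}$ are sections of $jP$, so $\limsup d!\,r_Z(jP)/j^d\ge c_0$. Choose $\lambda$ with $d\lambda C<c_0$; this choice is independent of $i$. Then for some $j$ there is $\bar\sigma\in H^0(S_1,j(P-tH))$ not vanishing on $Z_1$.

Lift $\bar\sigma$ from $S\cap U_s$ to $\sigma\in\O(U_s)$. Let $\xi$ be one of $1,\xi_1,\xi_2,\dots$, and put $u=\sigma\xi^{tj}$. On $S_1$ this is a section of $jP$, so it is integral over the graded algebra generated by $M_i$. That is,
$$
u^l+a_1u^{l-1}+\dots+a_l=b,\qquad |a_\nu|\le|M_i|^{\nu j},\quad b\in\I_S(U_s).
$$
For a suitable gauge $\gamma$, the condition $\delta_S\le\gamma$ implies $|b|\le|s|^{lj/m}\le|M_i|^{lj}$. It then implies $|u|\le|M_i|^j$.
\end{proof}

An \emph{adapted projection} is a finite separable morphism
$$
p=(1:w_1:\dots:w_d:z:y_1:\dots:y_{n-d-1}):X\to\PP^n
$$
given by sections generating some $\O(eH)$, where $z$ vanishes on $Z$ and the $y_l$ vanish on $S$. It restricts to a finite map $U\to\Aff^n$. For a valued point $x$ we set $x^\flat=(w(x),z(x),0)\in\Aff^n$.

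Let $e$ be large and let $w,z,y$ be general subject to these conditions. They have no common zero on $H$, since $\dim(S\cap H)=d$ and $\dim(Z\cap H)=d-1$. They also give local coordinates at any prescribed smooth point of $U\setminus S$. So for each such point there is an adapted projection which is \'etale there.

Over each $q\in\Aff^n(\KK)$ one can list the points $x_l$ of the fiber, with repetitions, so that $\Nm f(q)=\prod f(x_l)$ for all $f\in\O(U)$. This is seen by passing to a Galois closure. For a system $V$ of level $m$ we set
$$
\Nm V(q)=\prod_l|V|(x_l)=\max_{f\in V}|\Nm f(q)|^{1/m}.
$$
The equality holds because $k$ is infinite.

\begin{prop}\label{prop:compare}
Fix finitely many adapted projections. For every rational $\eta\in(0,1)$ there are $i_1$ and $\lambda\in(0,1)$ such that the following holds with $M=M_{i_1}$. For every $i>i_1$ there are a system $V$ of $L_i$ and a gauge $\chi$ of degree at most $C\eta$ with
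$$
|M|^{1-\lambda}|V_N|^\lambda\le|V|\le|M|
$$
and such that, for each of the projections and every valued point $x$,
$$
\Nm V(x^\flat)\ge\chi(x)\Nm M(x^\flat).
$$
\end{prop}

The point is that $\chi$ has small degree and, being a gauge, does not vanish on $Z$.

\begin{proof}
We treat one projection. All choices below can be made for finitely many at once, and one then multiplies the gauges.

We work on $B=\{y=0\}=\Aff^{d+1}$, with $\hgt=\max(1,|w_l|,|z|)$ and with gauges taken relative to the hyperplane $B_0=\{z=0\}$. It suffices to find a gauge $\chi$ on $B$, of degree at most $C\eta$, with $\Nm V\ge\chi\Nm M$. Indeed $\|x^\flat\|\le\|x\|^e$ and $p(Z\cap U)=B_0$. Put $\zeta=|z|/\hgt$. The integer $j$ will be large and divisible.

\smallskip
\emph{Step 1: volumes on $B_0$.}
We consider only systems $V$ of the $L_i$ such that $\Nm V$ is not identically zero on $B_0$. By (\ref{basic}), the $M_i$ are of this kind. Put
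$$
P_V=\hgt\,\Nm V,\qquad \Gamma_j(V)=\{g\in k[w,z]:|g|\le P_V^j\text{ on }B\}.
$$
We have $\gamma\le P_V\le\hgt^C$ for some gauge $\gamma$ of degree $C$.

The restriction of $P_V$ to $B_0$ corresponds to a semiample $\QQ$-divisor $Q_V$ on a normal birational model of $\PP^d$. Because of the factor $\hgt$, the linear system that defines it is birational. Therefore both $H^0(jQ_V)$ and its subspace $\Gamma_j(V)|_{B_0}$ have dimension
$$
\mu(V)j^d+o(j^d),\qquad \mu(V):=(Q_V^d)/d!\ \ge\ 1/d!.
$$
In particular $\mu(V)$ is increasing in $|V|$. The supremum of $\mu$ over the systems of $L_i$ is finite and decreases with $i$; call its limit $\mu_\infty$. Set
$$
\varepsilon=\frac{\eta^d}{5(d+2)\,d!},
$$
and choose $i_0$ with $\mu(M_{i_0})\le\mu_\infty+\varepsilon$.

\smallskip
\emph{Step 2: choice of $M$ and $V$.}
There are $0\ne g_0\in k[w]$ and $a_0$ such that $P_{M_{i_0}}(w,z)\le P_{M_{i_0}}(w,0)$ whenever $|z|\le|g_0(w)|\,\|w\|^{-a_0}$. Let $s\in(0,\eta)$ be rational. If $\sum u_l(w)z^l\in\Gamma_j(M_{i_0})$ and $l<sj$, Cauchy's inequality shows that $u_lg_0^{sj}$ is a section of $j(Q_{M_{i_0}}+a_0s\,\O(1))$. Fix $s$ small enough. Then all these coefficients $u_l$ lie in a space $E_j\subseteq k[w]$ with
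$$
\dim E_j\le(\mu_\infty+2\varepsilon)j^d.
$$

Since $V_N$ vanishes only on $Z$, the function $\Nm V_N$ is not identically zero on $B$. So there are $C_1$ and a gauge $\gamma_1$ on $B$, both independent of $i$, with
$$
\Nm V_N\ge\zeta^{C_1}\gamma_1\Nm M_i\quad\text{for all }i.
$$
Put $\lambda=\eta s/C_1$. Choose $i_1\ge i_0$ with $(1-\lambda)L_{i_1}+\lambda N\le D$, and let $M=M_{i_1}$. For $i>i_1$ we can then choose a system $V$ of $L_i$ with $|V|\ge|M|^{1-\lambda}|V_N|^\lambda$ and $\mu(V)\ge\mu_\infty-\varepsilon$. It satisfies $|V|\le|M|\le|M_{i_0}|$ and
\begin{equation}\label{crude}
P_V\ge\zeta^{\eta s}\gamma_1^\lambda P_M.
\end{equation}
It remains to get rid of the power of $\zeta$.

\smallskip
\emph{Step 3: linear algebra.}
Let $\Lambda=k[z]/(z^{sj})$. Reduction modulo $z^{sj}$ maps $\Gamma_j(M)$ into the free module $E_j\otimes\Lambda$. Let $\mathcal Q$ be the quotient of this module by the submodule generated by the image of $\Gamma_j(V)$. By Nakayama's lemma, the number of generators of $\mathcal Q$ is
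$$
\dim E_j-\dim\Gamma_j(V)|_{B_0}\le4\varepsilon j^d.
$$
Take $d+2$ general members $b_\nu$ of the linear system that defines $P_M^{(1-\eta)j}$. Since $\dim B=d+1$, we have $\max_\nu|b_\nu|=P_M^{(1-\eta)j}$. Let $W\subseteq\Gamma_{\eta j}(M)$ be a subspace mapping isomorphically onto $\Gamma_{\eta j}(M)|_{B_0}$, and consider
$$
W\otimes\Lambda\longrightarrow\mathcal Q^{\oplus(d+2)},\qquad g\longmapsto(gb_\nu)_\nu.
$$
Since $\Lambda$ is a quotient of a discrete valuation ring, a submodule never needs more generators than the module containing it. (This is where $\dim S=d+1$ is essential.) So the image is generated by at most $4(d+2)\varepsilon j^d<\dim W$ elements. Hence the kernel is not contained in $z(W\otimes\Lambda)$.

We obtain $g\in\sum_{l<sj}z^lW$ with $g|_{B_0}\ne0$, and relations
\begin{equation}\label{relation}
gb_\nu=\sum_{l<sj}z^lf_{\nu l}+r_\nu,\qquad f_{\nu l}\in\Gamma_j(V),\quad z^{sj}\mid r_\nu.
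\end{equation}

\smallskip
\emph{Step 4: the remainders.}
Relation (\ref{relation}) gives $|r_\nu|\le\hgt^{sj}P_M^j$. Since $r_\nu$ has degree at most $Cj$ and is divisible by $z^{sj}$, we also have
$$
|r_\nu|\le\zeta^{sj}\hgt^{Cj}\le(\zeta^sP_M/\gamma_2)^j
$$
for a gauge $\gamma_2$ of degree $C$. Take the geometric mean of these two bounds with weights $1-\eta$ and $\eta$, and use (\ref{crude}). Wherever $\gamma_1\gamma_2\ne0$, this gives
$$
|r_\nu|^{1/j}\le\hgt^sP_M\,\zeta^{\eta s}\gamma_2^{-\eta}\le\hgt^s\gamma_1^{-\lambda}\gamma_2^{-\eta}P_V.
$$
By (\ref{relation}), the last expression also bounds $|g|^{1/j}P_M^{1-\eta}$. Therefore
$$
P_V\ge|g|^{1/j}\,\hgt^{-C\eta}\gamma_1^\lambda\gamma_2^\eta\,P_M
$$
everywhere on $B$. As $\deg g\le C\eta j$ and $g|_{B_0}\ne0$, the factor in front of $P_M$ is a gauge of degree at most $C\eta$.
\end{proof}

\section{Proof of the main theorems}

Let $Z$ be a component of $\B_+(D)$, of dimension $d$. We have $d\ge1$, because stable base loci have no isolated points (\cite[Prop.~1.1]{elmnp2}; see \cite{bcl} for normal varieties). If $d=n$, then (\ref{main}) is the continuity of the volume \cite[\S2.2.C]{l}.

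So let $1\le d<n$, and suppose that $c_0=\vol^+_{X|Z}(D)>0$. We use the notation of Section \ref{estimates}. In each case we reach a contradiction by finding a $\QQ$-divisor $L'$ such that
\begin{equation}\label{goal}
D-L'\text{ is ample and }Z\not\subseteq\B(L').
\end{equation}

\subsection{Curves and divisors}
If $d=n-1$, apply Proposition \ref{prop:margin} with $S=X$. Then $\delta_S=0$, so $\sigma$ is a section of $j(L_i-tH)$. Thus $L'=L_i-tH$ satisfies (\ref{goal}) for large $i$.

Let $d=1$. Choose $a$ such that the base ideal $\mathfrak b$ of $|aN|$ has zero locus $\B_+(D)$. The saturation $\mathfrak b'=(\mathfrak b:\I_Z^\infty)$ agrees with $\mathfrak b$ off $Z$ and is trivial at the generic point of $Z$. Given $i$, choose $m$ with $\dim H^0(X|Z,mL_i)\ge c_0m/2+1$, and let $\mathfrak a$ be the base ideal of $|mL_i|$.

On the blow-up $\pi:X'\to X$ of $\mathfrak a\mathfrak b'$, these two ideals define divisors $E$ and $E'$. Set
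$$
Q=(1-\lambda)\left(\pi^*L_i-\tfrac1mE\right)+\lambda\left(\pi^*N-\tfrac1aE'\right),\qquad\lambda\in(0,1)\cap\QQ.
$$
Then $Q$ is $\pi$-ample, and $\B(Q)\subseteq\pi^{-1}(Z)$. On the strict transform $Z'$ of $Z$, the first bracket has degree at least $c_0/2$, while the degree of the second is independent of $i$ and $m$. So $Q\cdot Z'>0$ for some $\lambda$ independent of $i$.

The other components of $\pi^{-1}(Z)$ lie in fibers of $\pi$. Hence $Q$ is ample on $\pi^{-1}(Z)$, and it is semiample by the Zariski--Fujita theorem. Thus $L'=(1-\lambda)L_i+\lambda N$ satisfies (\ref{goal}) for large $i$.

\subsection{Reduction to an estimate on the boundary of a tube}\label{reduction}
From now on $n\ge d+2$. For each theorem we will choose $S$, a closed set $Y$ with $Z\subseteq Y\subseteq S$ all of whose components contain $Z$, and finitely many adapted projections. Given $\eta$, let $M$ and $i_1$ be as in Proposition \ref{prop:compare}, and for $i>i_1$ let $V$ and $\chi$ be the system and the gauge that it provides.

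Let $\gamma_M\le\hgt^{-1}$ be a gauge, depending only on $M$ and the projections, for which Proposition \ref{prop:margin} and (\ref{const}) hold for $M$. We also require, for each projection, that
\begin{equation}\label{const2}
|q-p(x)|<\gamma_M(x)\ \Longrightarrow\ \Nm M(q)=\Nm M(p(x)).
\end{equation}
This is possible because $\Nm M$ does not vanish on $p(Z)$. Put $\gamma=\gamma_M^{C_*}$, with $C_*$ a sufficiently large constant. We will prove the following statement.

\medskip
\noindent$(*)$ \emph{For every rational $\theta\in(0,\eta)$ and every $i>i_1$, there are a system $V'$ of $L_i+C\theta H$ with $|V'|\ge|V|$ and a gauge $\chi'$ of degree at most $C\eta$ such that, setting $\rho=(\chi')^{1/\theta}\gamma$,}
$$
|V'|\ge\rho^{C\theta}|M|\quad\text{\emph{at every divisorial valuation where} }\delta_Y=\rho.
$$

Let us first deduce (\ref{goal}) from $(*)$. Take $\lambda'=C'\theta$, with $C'$ so large that $C'(D-N)-CH$ is ample, and with $\theta<1/C'$. Let $V''$ be a system with $|V''|=|V'|^{1-\lambda'}|V_N|^{\lambda'}$. It is a system of
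$$
L'=(1-\lambda')(L_i+C\theta H)+\lambda'N.
$$
For fixed $\theta$, the divisor $D-L'$ is ample when $i$ is large. The zero locus of $V''$ in $U$ is $Z\cap U$.

Where $\delta_Y=\rho$ we have $\delta_Z\ge\rho$ and $\hgt\le\rho^{-1}$. At such valuations (\ref{basic}) and $(*)$ give
$$
|V''|\ge\rho^{C_2\theta}|M|.
$$
The gauge $\rho^{C_2\theta}$ has degree at most $C_3\eta+C_2\theta\deg\gamma$.

We now choose the parameters in order. Let $t$ be as in Proposition \ref{prop:margin}. First fix $\eta$ with $C_3\eta\le t/2$. This determines $M$ and $\gamma$, as well as $\sigma$ and $j$ in Proposition \ref{prop:margin}. Next fix $\theta<\min(\eta,1/C')$ with $C_2\theta\deg\gamma\le t/2$. Finally take $i$ large.

Write $\rho^{C_2\theta}=(|g|\hgt^{-a})^{1/m}$, where $a\le tm$ and $m$ is divisible enough. The function $\sigma'=g\sigma^{m/j}$ is a unit of $\O_{X,Z}$. Where $\delta_Y=\rho$ we have $\delta_S\le\gamma_M$, and hence
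$$
|\sigma'|^{1/m}\le\rho^{C_2\theta}\,\hgt^t|\sigma|^{1/j}\le\rho^{C_2\theta}|M|\le|V''|.
$$
Lemma \ref{lem:fill} gives $Z\not\subseteq\B(L')$, which is (\ref{goal}).

In proving $(*)$, we only need to consider valuations with $\rho<1$. Indeed, if $\delta_Y=\rho=1$, then $\hgt=|V_N|=|M|=1$ by (\ref{basic}), and so $|V|=1$.

\subsection{Proof of Theorem A}
By hypothesis, we can choose $S$ to contain all components of $\Sing X$ through $Z$, and $H$ to contain the other components. Take $Y=S$. Since $U\setminus S$ is smooth, it is covered by finitely many open sets $U_c$, on each of which some adapted projection $p$ is \'etale. These are the projections we use.

Each of them gives operators $\partial^\alpha$, coming from the translations of $\Aff^n$. Let $m$ be the level of $V$, and take $\chi'=\chi$. Let $V'$ be spanned by the functions
$$
c^{C|\alpha|}\partial^\alpha f,\qquad f\in V,\quad|\alpha|\le7\theta m,
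$$
for all the projections. By Lemma \ref{lem:taylor}, it is a system of $L_i+C\theta H$.

Let $x$ be a divisorial valued point with $\delta_S(x)=\rho(x)<1$, and write $\rho$ for this number. By the Nullstellensatz, one of the functions $c$ satisfies $|c(x)|\ge\rho^C$. Use the corresponding projection. Put $q=p(x)$ and $\mathsf m=\Nm M(q)$.

As $C_*$ is large, we have $|q-x^\flat|\le\rho\|x\|^e\le\rho^{2/3}$. By (\ref{const2}), we also have $\Nm M=\mathsf m$ on the polydisc of radius $\rho^{1/3}$ about $q$. Since $\chi(x)\ge\rho^\theta$, Proposition \ref{prop:compare} gives $f\in V$ with $|\Nm f(x^\flat)|\ge\rho^{\theta m}\mathsf m^m$. So the polynomial $F(T)=\Nm f(q+T)$ satisfies
$$
\|F\|_{\rho^{1/3}}\le\mathsf m^m,\qquad\|F\|_{\rho^{2/3}}\ge\rho^{\theta m}\mathsf m^m.
$$
A monomial of $F$ that realizes the second norm must therefore have degree at most $3\theta m$. It follows that
\begin{equation}\label{remez}
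\|F\|_r\ge r^{3\theta m}\rho^{\theta m}\mathsf m^m\qquad\text{for all }r\le1.
\end{equation}

Lemma \ref{lem:taylor} gives $|\partial^\alpha\xi_j(x)|\le\rho^{-C|\alpha|}$ for $\alpha\ne0$. So there is $r=\rho^{C_0}$ such that the points $x(T)$ are defined for $|T|\le r$ and satisfy $|x(T)-x|\le\rho$. We have $p(x(T))=q+T$, and $|M|(x(T))=|M|(x)$ by (\ref{const}). Since $|f|\le|M|^m$ at every point of the fiber over $q+T$,
$$
\frac{|F(T)|}{\mathsf m^m}\le\frac{|f(x(T))|}{|M|(x)^m}\le1\qquad\text{for }|T|\le r.
$$
Combining this with (\ref{remez}) at radius $r^2$, we get
$$
\|f(x(T))\|_r\le|M|(x)^m,\qquad\|f(x(T))\|_{r^2}\ge r^{7\theta m}|M|(x)^m.
$$
A monomial $\partial^\alpha f(x)T^\alpha$ that realizes the second norm has $|\alpha|\le7\theta m$ and $|\partial^\alpha f(x)|\ge r^{7\theta m}|M|(x)^m$. As $|c(x)|\ge\rho^C$, we conclude that $|V'|(x)\ge\rho^{C\theta}|M|(x)$. This proves $(*)$, and with it the first assertion of the theorem.

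If $\dim\Sing X\le3$, every component of $\B_+(D)$ satisfies one of the two hypotheses. The last assertion follows, since $\vol^+_{X|Z}(D)>0$ when $Z\not\subseteq\B_+(D)$. \qed

\subsection{Proof of Theorem B}
We may assume that $X^\circ$ is affine and irreducible. It is then an open subset of the normalization $\pi:X'\to X$ of $X$ in $k(X^\circ)$. For every $L$ we have $\B(\pi^*L)=\pi^{-1}\B(L)$, as one sees from the coefficients of the minimal polynomial of a section. So each subvariety $Z'$ mapping onto $Z$ is a component of $\B_+(\pi^*D)$, and
$$
\vol^+_{X'|Z'}(\pi^*D)\ge\vol^+_{X|Z}(D).
$$
We may therefore assume that $X^\circ$ is an open subset of $X$ meeting $Z$.

Consider the closure in $X$ of the preimage of $V(R_+)$, and let $Y$ be the union of those of its components that contain $Z$. Then $\dim Y\le d+1$. Choose $S\supseteq Y$, choose $H$ so that $U\subseteq X^\circ$ and $I:=\I_Y(U)=R_+\O(U)$, and fix one adapted projection $p$.

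Define $\tau:R\to R[T]$ by $\tau(u)=(1+T)^ju$ for $u\in R_j$, and let $\partial^l$ be the resulting operators on $\O(U)$. Suppose that $R_+$ is generated in degrees at most $b$. Then $\tau$ maps $R$ into the ring
$$
\Big\{\sum u_lT^l\ :\ u_l\in I^{\lceil l/b\rceil}\Big\}\subseteq\O(U)[[T]].
$$
This ring is an inverse limit of nilpotent thickenings of $\O(U)$. By \'etaleness it contains $\tau(\O(U))$. In particular $(\partial^l\xi_j)^b\in I^l$.

Let $E$ be the exceptional divisor on the normalized blow-up of $\I_Y$. Applying Lemma \ref{lem:taylor} to the prime divisors of this blow-up that lie over $H$, we see that $(\partial^l\xi_j)^b$ is a section of $l(CH-E)$ for $l\ge1$. Hence
\begin{equation}\label{radial}
|\partial^l\xi_j|\le\big(\delta_Y^{1/b}\,\hgt^C\big)^l\qquad(l\ge1).
\end{equation}

Take the level $m$ of $V$ divisible enough, and write $\chi=(|g|\hgt^{-a})^{1/m}$ with $a\le C\eta m$. Set $\kappa=1/(4b)$ and $l_0=2\theta m/\kappa$. Let $V'$ be spanned by the $\partial^lf$ with $f\in V$ and $l<l_0$. By Lemma \ref{lem:taylor}, it is a system of $L_i+C\theta H$. Put
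$$
g'=\sum_{l<l_0}(-1)^l\partial^lg,\qquad\chi'=\big(|g'|\,\hgt^{-a-Cl_0}\big)^{1/m}.
$$
We have $g'\equiv g$ modulo $I$, so $\chi'$ is a gauge. Its degree is at most $C\eta$, because $\theta<\eta$.

Let $x$ be a divisorial valued point with $\delta_Y(x)=\rho<1$. Since $C_*$ is large, (\ref{radial}) gives $|\partial^l\xi_j(x)|\le\rho^{2\kappa l}$ for $l\geq1$. So $x(T)$ is defined on the disc $|T|\le\rho^{-\kappa}$, whose radius exceeds $1$, and $|x(T)-x|\le\rho^\kappa$ on it. By (\ref{const}) and (\ref{const2}), the functions $\hgt$, $|M|$ and $\Nm M\circ p$ are constant and non-zero along this disc.

The point $x_0=x(-1)$ lies on $Y$, since $\tau(R_+)$ vanishes at $T=-1$. Thus $p(x_0)=x_0^\flat$. As $|V|\le|M|$ at each point of the fiber, Proposition \ref{prop:compare} gives
\begin{equation}\label{vertex}
|V|(x_0)\ge\chi(x_0)\,|M|(x).
\end{equation}

Now $g'(x)$ is the truncation at order $l_0$ of the series for $g(x_0)$. By Cauchy's inequality on the disc,
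$$
|g(x_0)-g'(x)|\le\rho^{2\theta m}\|x\|^a<\rho^{\theta m}\|x\|^a\le|g'(x)|.
$$
Hence $|g(x_0)|=|g'(x)|$, and $\chi(x_0)\ge\rho^\theta$. By (\ref{vertex}), some $f\in V$ satisfies $|f(x_0)|\ge\rho^{\theta m}|M|(x)^m$.

In the series $f(x_0)=\sum(-1)^l\partial^lf(x)$, the terms with $l\ge l_0$ have absolute value at most $\rho^{2\theta m}|M|(x)^m$, again by Cauchy's inequality. So some term with $l<l_0$ has absolute value at least $\rho^{\theta m}|M|(x)^m$. Therefore $|V'|(x)\ge\rho^\theta|M|(x)$, which proves $(*)$. \qed

\end{document}
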